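\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Izh}{\dim_{\mathrm{Izh}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathfrak{i}_1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{The Optimal Incompressibility Bound for Quasilinear Hypersurfaces}
\author{Claude}
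\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an anisotropic quasilinear $p$-hypersurface of Izhboldin dimension $d$, and let $Y$ be a complete variety which has a closed point of degree prime to $p$ over the function field of $X$, but not over the base field. We show that $\dim(Y)\geq\min(d,\mu(d))$, where $\mu(d)$ is the least integer greater than $d/(p-1)$ whose digits in base $p$ are all $0$ or $1$. This bound is optimal for every $p$ and $d$. It extends a theorem of Scully, who treated rational maps to varieties without separable points. As a consequence, the strong $p$-incompressibility statement left open in his work holds in dimension $d$ if and only if $p=2$ or $d+1$ is a power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in the algebraic theory of quadratic forms ask how small a variety can be if it acquires a point over the function field of a given quadric. For an anisotropic quadric $X$ with first Witt index $\ii(X)$, the answer is governed by the \emph{Izhboldin dimension} $\Izh(X)=\dim(X)-\ii(X)+1$. The following theorem was proved by N.~Karpenko and A.~Merkurjev in characteristic not $2$, and in full generality by B.~Totaro.

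\begin{theorem}[\cite{KM}, Theorem 3.1; \cite{Totaro}, Theorem 5.1]\label{KMT}
Let $X$ be an anisotropic quadric over a field $k$. Let $Y$ be a complete $k$-variety which has a closed point of odd degree over $k(X)$, but not over $k$. Then $\dim(Y)\geq\Izh(X)$, and in case of equality there is a rational map $Y\dashrightarrow X$.
\end{theorem}

In characteristic $2$, this covers the nowhere smooth quadrics defined by diagonal forms. Their analogues over a field $F$ of characteristic $p$ are the \emph{quasilinear $p$-hypersurfaces} $\{a_0x_0^p+\dots+a_nx_n^p=0\}\subset\PP^n_F$, whose algebraic theory was developed by D.~Hoffmann \cite{Hoffmann}. For an anisotropic hypersurface $X$ of this kind, $\ii(X)$ is the dimension of the space of zeros of the defining form over $F(X)$, and $\Izh(X)$ is defined as before. A point of an $F$-variety is \emph{separable} if its residue field is separably generated over $F$. The main theorem of S.~Scully's paper \cite{Scully} reads as follows.

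\begin{theorem}[\cite{Scully}, Theorem 5.12]\label{Scu}
Let $X$ be an anisotropic quasilinear $p$-hypersurface admitting a rational map to a complete variety $Y$ without separable points. Then $\dim(Y)\geq\Izh(X)$, and in case of equality there is a rational map $Y\dashrightarrow X$.
\end{theorem}

The hypothesis on $Y$, which is retained in later work (see \cite{Scully2}, \S3), is much more restrictive than that of Theorem \ref{KMT}: it excludes every generically smooth variety. Scully points out this gap in \cite{Scully}, Remark 5.13. When $\ii(X)=1$, the missing statement is that $X$ is \emph{strongly $p$-incompressible}, meaning that Theorem \ref{KMT} holds for $X$ with ``odd'' replaced by ``prime to $p$''. O.~Haution proved this for $\dim(X)=p-1$ (\cite{Haution}, \S10). For \emph{smooth} degree $p$ hypersurfaces of dimension $p^n-1$, statements of this type come from Rost's degree formula \cite{Merkurjev}, which E.~Primozic \cite{Primozic} extended to smooth varieties in characteristic $p$.

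In this article we find the best possible bound under the hypotheses of Theorem \ref{KMT}, for all primes and all dimensions. For $d\geq0$, put
\[
\mu(d)=\min\{N \mid (p-1)N>d \text{ and every digit of $N$ in base $p$ is $0$ or $1$}\}.
\]

\begin{theorem}\label{main}
Let $X$ be an anisotropic quasilinear $p$-hypersurface over $F$, and put $d=\Izh(X)$. Let $Y$ be a complete $F$-variety without closed points of degree prime to $p$. Suppose that $Y_{F(X)}$ has a closed point of degree prime to $p$, and let $Z\subset Y$ be the closure of its image.
\begin{enumerate}
\item If $Z$ is generically smooth, then $\dim(Z)\geq\mu(d)$.
\item Otherwise $\dim(Z)\geq d$, and there is a rational map $Z\dashrightarrow X$.
\end{enumerate}
In particular, $\dim(Y)\geq\min(d,\mu(d))$.
\end{theorem}

If $Y$ has no separable points, then only case (2) can occur, and we recover Theorem \ref{Scu}. That case needs only a small change to Scully's argument. The new content is case (1) for odd $p$, together with the fact that it cannot be improved.

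\begin{theorem}\label{sharp}
For every prime $p$ and every $d\geq0$, there exist a field $F$ of characteristic $p$, an anisotropic quasilinear $p$-hypersurface $X$ over $F$ with $\dim(X)=d$ and $\ii(X)=1$, and a generically smooth projective $F$-variety $Y$ of dimension $\mu(d)$ which has a closed point of degree prime to $p$ over $F(X)$, but not over $F$.
\end{theorem}

\begin{corollary}\label{strong}
Fix $p$ and $d\geq0$. The following are equivalent:
\begin{enumerate}
\item Over every field of characteristic $p$, every anisotropic quasilinear $p$-hypersurface $X$ with $\dim(X)=d$ and $\ii(X)=1$ is strongly $p$-incompressible.
\item Either $p=2$, or $d=p^n-1$ for some $n\geq0$.
\end{enumerate}
\end{corollary}

Thus the direct analogue of Theorem \ref{KMT} is false at every odd prime. For example, $Y$ can be a curve when $d=p-2$. For $p=3$, the first values of $\mu$ are:
\[
\begin{array}{c|ccccccc}
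d&0,1&2,\dots,5&6,7&8,\dots,17&18,19&20,\dots,23&24,25\\ \hline
\mu(d)&1&3&4&9&10&12&13
\end{array}
\]

The main obstacle in the proof of Theorem \ref{main} is that $Y$ may be arbitrarily singular, and resolution of singularities is not available. We avoid it by using only the generic fibre of the correspondence from $X$ to $Y$. Jets along this fibre give a family of inseparable points of $X$ whose parameter space maps to $Y$ (\S4). We analyse this family in \S5 with the characteristic $p$ Steenrod operations of T.~Annala and E.~Elmanto \cite{AE}, recalled in \S3. The examples are constructed in \S6, which does not use Steenrod operations.

\medskip
Throughout, $F$ is a field of characteristic $p>0$, and a \emph{variety} is an integral separated scheme of finite type over a field. We write $\Ch$ for Chow groups modulo $p$. A scheme is \emph{anisotropic} if all its closed points have degree divisible by $p$. Any scheme mapping to an anisotropic scheme is anisotropic. By specialisation of zero-cycles, a complete anisotropic scheme remains so over purely transcendental extensions. References to \cite{Scully} follow the numbering of the arXiv version of November 2011.

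\section{Quasilinear $p$-hypersurfaces and their function fields}

Here we record a reduction to the case $\ii(X)=1$, and deal with the second part of Theorem \ref{main}. Let $X$ be the hypersurface of an anisotropic form $\varphi=\langle a_0,\dots,a_n\rangle=\sum a_ix_i^p$. Its \emph{norm field} over an extension $K/F$ is $N_K(\varphi)=K^p(a_1/a_0,\dots,a_n/a_0)$, and its \emph{norm degree} is $[N_K(\varphi):K^p]$. We use the following facts, the first two of which go back to \cite{Hoffmann}.
\begin{enumerate}
\item[(Q1)] Separably generated extensions preserve anisotropy and norm degree. Over any other finitely generated extension, some anisotropic form becomes isotropic (\cite{Scully}, 3.4 and 3.5).
\item[(Q2)] If an anisotropic form $\psi$ becomes isotropic over $K$, then its norm degree drops. If $K=F(X)$, it drops exactly by the factor $p$, and $N_F(\varphi)\subset N_F(\psi)$ (\cite{Scully}, 3.1, 4.3 and 4.10).
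\item[(Q3)] If $X'\subset X$ is a plane section of dimension $\Izh(X)$, then there is exactly one rational map $X\dashrightarrow X'$, and it is dominant (\cite{Scully}, 5.14).
\end{enumerate}
By (Q1), the two meanings of ``anisotropic'' agree for quasilinear hypersurfaces. The next lemma is a variant of \cite{Scully}, Lemma 5.5.

\begin{lemma}\label{section}
Let $0\leq d\leq\Izh(X)$. There are a purely transcendental extension $F'$ of $F$ inside $F(X)$ and an anisotropic quasilinear $p$-hypersurface $X'$ over $F'$ with $\dim(X')=d$, $\ii(X')=1$ and $F'(X')=F(X)$.
\begin{proof}
The $a_i$ span a space of dimension $\Izh(X)+1$ over $F(X)^p$. We may therefore order them so that $\langle a_0,\dots,a_d\rangle$ is anisotropic over $F(X)$. Use affine coordinates with $x_n=1$, and put $F'=F(x_{d+1},\dots,x_{n-1})$. The subform $\langle a_0,\dots,a_d,\sum_{i>d}a_ix_i^p\rangle$ of $\varphi_{F'}$ defines a hypersurface $X'$ with function field $F(X)$. It has a subform of codimension $1$ which is anisotropic over that field, so $\ii(X')=1$.
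\end{proof}
\end{lemma}

The following argument is adapted from \cite{Scully}, Proposition 5.10.

\begin{proposition}\label{insep}
Let $L/F(X)$ be a finite separable extension, and let $F\subset K\subset L$ be a field which is not separably generated over $F$. Then $X(K)\neq\emptyset$ and $\operatorname{trdeg}_F(K)\geq\Izh(X)$.
\begin{proof}
By (Q1), some anisotropic form $\psi$ becomes isotropic over $K$, hence over $L$, and hence over $F(X)$. By (Q1) and (Q2), its norm degree drops by the factor $p$ from $F$ to $L$, and this drop has already occurred over $K$. Therefore $K^p$-linearly independent elements of $N_K(\psi)$ remain independent over $L^p$.

After scaling, the coefficients of $\varphi$ lie in $N_F(\varphi)\subset N_F(\psi)$. So the space of zeros over $L$ of any subform of $\varphi$ is defined over $K$. For $X'$ as in (Q3), this space is a line. It follows that the dominant morphism $\Spec L\to X'$ factors through $\Spec K$, which gives both assertions.
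\end{proof}
\end{proposition}

\section{Steenrod operations on anisotropic schemes}

From here until the end of Theorem \ref{rank}, the prime $p$ is odd. Let $H$ be the motivic spectrum representing motivic cohomology $H^{a,b}$ with coefficients in $\Fp$. By \cite{AE}, Theorems 1.1 and 1.2, there are endomorphisms $P^i$ of $H$ of bidegree $(2i(p-1),i(p-1))$, defined over $\Fp$ and hence over $F$, with the following properties:
\begin{itemize}
\item $P^0$ is the identity, and the $P^i$ and the Bockstein $\beta$ satisfy the Adem relations and the Cartan formula;
\item on a smooth scheme, $P^i$ is the $p$-th power on $H^{2i,i}$, and vanishes on $H^{a,b}$ whenever $a-b<i$ and $b\leq i$.
\end{itemize}
Put $P=\sum P^i$, $Q_0=\beta$ and $Q_{l+1}=P^{p^l}Q_l-Q_lP^{p^l}$. Since $p$ is odd, the Adem relations are those of topology. We therefore have Milnor's identity (\cite{Milnor}, Theorem 4a)
\begin{equation}\label{milnor}
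PQ_l=(Q_l+Q_{l+1})P.
\end{equation}

Let $a\colon Z\to\Spec F$ be a projective scheme. The Borel--Moore homology groups $H_{m,n}(Z)$ are the bigraded homotopy groups of $a_*a^!H$. We have $H_{2n,n}(Z)=\Ch_n(Z)$ and $H_{2n-1,n}(Z)=0$. So $P$ induces an operation $S$ on $\Ch(Z)$ which commutes with push-forwards. Its $i$-th component lowers dimension by $(p-1)i$, and its $0$-th component is the identity. In particular, $S$ is invertible.

Suppose that $Z\subset\PP^m$, and let $h$ be the hyperplane class. The Thom isomorphism for the tangent bundle of $\PP^m$ identifies $\Ch_{m-c}(Z)$ with $H^{2c,c}_Z(\PP^m)$. Since $P$ multiplies the Thom class of a line bundle by $1+c_1^{p-1}$, the action of $P$ on cohomology with supports becomes
\begin{equation}\label{coh}
z\longmapsto(1+h^{p-1})^{m+1}S(z),
\end{equation}
as in other characteristics (compare \cite{Brosnan}). It follows that $S$ commutes with extension of the base field, and that $S(hz)=(h+h^p)S(z)$.

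\begin{lemma}\label{unstable}
Let $Z\subset\PP^m$ be closed and anisotropic, let $z\in\Ch_n(Z)$, and let $k\geq m-n$. Then the component of $(1+h^{p-1})^{m+1}S(z)$ in $\Ch_{n-(p-1)k}(Z)$ is zero.
\begin{proof}
Put $c=m-n$. The degree of $h^nz$ is divisible by $p$, so $z$ vanishes in $\Ch(\PP^m)$. Hence $z$ is the boundary of a class in $H^{2c-1,c}(\PP^m\setminus Z)$. That class is killed by $P^k$, and we conclude by \eqref{coh}.
\end{proof}
\end{lemma}

The homomorphisms in the next statement are versions of the numbers in Rost's degree formula. The idea of obtaining them from the $Q_l$ is due to V.~Voevodsky (see \cite{Voevodsky}).

\begin{proposition}\label{nu}
For anisotropic projective schemes $Z$, there are homomorphisms $\nu_l\colon\Ch(Z)\to\Fp$ $(l\geq0)$, compatible with push-forwards, such that:
\begin{enumerate}
\item $\nu_l$ vanishes on $\Ch_n(Z)$ unless $n=p^l-1$.
\item $\nu_0(z)=\deg(z)/p$ modulo $p$ for every zero-cycle $z$.
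\item $\nu_l=(\nu_l+\nu_{l+1})\circ S$. Consequently, $\nu_0\circ S=\sum_l(-1)^l\nu_l$.
\end{enumerate}
\begin{proof}
Let $C_{m,n}$ be the homotopy groups of the cofibre of $a_*a^!H\to H$. This cofibre is functorial in $H$ and in $Z$, so the $P^i$ and $Q_l$ act on $C_{*,*}$, compatibly with push-forwards. Consider the exact sequence
\[
H_{2n+1,n}(\Spec F)\to C_{2n+1,n}\to\Ch_n(Z)\to\Ch_n(\Spec F)\to C_{2n,n}\to0.
\]
The first group vanishes for $n\geq0$, and the third arrow is zero because $Z$ is anisotropic. Hence
\[
C_{2n+1,n}\cong\Ch_n(Z)\quad(n\geq0),\qquad\bigoplus_{n\in\mathbb{Z}}C_{2n,n}=C_{0,0}=\Fp.
\]
The operation $Q_l$ sends $C_{2n+1,n}$ to $C_{2n',n'}$ with $n'=n-p^l+1$. It therefore defines a homomorphism $\nu_l$ satisfying (1), and it kills $C_{2n+1,n}$ for $n<0$. By the definition of the Bockstein, $Q_0$ sends a point of degree $pk$ to $k$, up to a universal sign. We multiply all the $\nu_l$ by this sign to get (2). Finally, $P$ is the identity on $\bigoplus C_{2n,n}$, so \eqref{milnor} gives the first formula in (3). The second is its alternating sum over $l$.
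\end{proof}
\end{proposition}

\section{Jets and families of inseparable points}

The construction in this section is an infinitesimal counterpart of the cyclic powers $X^p/(\mathbb{Z}/p)$ used by Rost. We replace $X^p$ by the space of $(p-1)$-jets, projectivised as in Green--Griffiths \cite{GG}, and $\mathbb{Z}/p$ by $\alpha_p$.

By a \emph{$p$-cover} of a projective scheme $T$ we mean a finite flat morphism $\pi\colon\widetilde T\to T$, locally given by an equation $\theta^p=c$, together with a line bundle $\cL$ on $T$ such that $\Omega_{\widetilde T/T}\cong\pi^*\cL$. We write $\xi$ for $c_1(\cL)$ and for its pull-backs. A $p$-cover can be pulled back along any morphism $T'\to T$.

\begin{proposition}\label{jets}
Let $X$ be a projective $F$-variety of dimension $d$, let $L/F(X)$ be a finite extension of degree prime to $p$, and let $F\subset K\subset L$ be a field with $r=\dim_L\Omega_{L/K}\geq1$. Put $\delta=(p-1)r-1$. Then there exist a projective $F$-variety $T$ of dimension $d+\delta$ with $K\subset F(T)$, a $p$-cover $\widetilde T\to T$, and a morphism $f\colon\widetilde T\to X$ such that
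\[
f_*(\xi^\delta[\widetilde T])\neq0\quad\text{in }\Ch_d(X).
\]
\begin{proof}
\emph{Step 1: the jet scheme.} Let $J=\Spec_X\cJ$ represent the functor $R\mapsto X(R[t]/(t^p))$. The universal jet sends a local function $g$ on $X$ to $\sum_{i<p}g^{(i)}t^i$. The algebra $\cJ$ is graded, and is generated over $\cJ_0=\cO_X$ by the $g^{(i)}$, of weight $i$. The group $\alpha_p\rtimes\mathbb{G}_m$ acts on $J$ by affine substitutions in $t$. The action of $\alpha_p$ is given by a derivation $\partial$ with $\partial g^{(i)}=(i+1)g^{(i+1)}$ for $i<p-1$, $\partial g^{(p-1)}=0$ and $\partial^p=0$.

Let $J^\circ\subset J$ be the open subscheme of non-constant jets. Over a field $k$, a nonzero derivation $(a+bt)\frac{d}{dt}$ of $k[t]/(t^p)$ kills only the constants. So the height one group $\alpha_p\rtimes\boldsymbol{\mu}_p$ acts freely on $J^\circ$.

Put $\cK=\ker(\partial)$. The ringed space $X^\flat=(X,\cK_0)$ is finite over the Frobenius twist of $X$, and so is a projective variety. The $\cK_0$-algebra $\cK$ is finitely generated, since it lies between $F\cdot\cJ^p$ and $\cJ$. The complement of $V(\cK_{>0})$ in $\Spec\cK$ is $\overline J=J^\circ/\alpha_p$. As $J^\circ\to\overline J$ is an $\alpha_p$-torsor, over each $\mathbb{G}_m$-stable affine open subset of $\overline J$ there is a function $\theta$ with $\partial\theta=1$. We may take $\theta$ homogeneous of weight $-1$. Recall the following standard fact:
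\begin{itemize}
\item[$(*)$] If $\partial$ is a derivation of an $\Fp$-algebra with $\partial^p=0$ and $\partial\theta=1$, then $1,\theta,\dots,\theta^{p-1}$ is a basis of the algebra over $\ker(\partial)$.
\end{itemize}

\emph{Step 2: removing the stabilisers.} The stabiliser in $\mathbb{G}_m$ of a geometric point of $\overline J$ is $\boldsymbol{\mu}_k$, where $k$ is the greatest common divisor of the weights of the homogeneous local sections of $\cK$ not vanishing there. Since $\boldsymbol{\mu}_p$ acts freely on $\overline J$, the integer $k$ is prime to $p$. Some $(g^{(i)})^p$ with $0<i<p$ is nonzero at the point, so $k$ divides $(p-1)!$. By quasi-compactness, $\cK_m$ has no zeros on $\overline J$ if $m$ is a sufficiently large multiple of $(p-1)!$. Fix such an $m$ prime to $p$.

Choose a line bundle $\mathcal{A}$ on $X^\flat$ and global sections $\sigma_1,\dots,\sigma_q$ generating $\cK_m\otimes\mathcal{A}^m$. Let $\cK'$ be the graded $\cK$-algebra obtained by adjoining $m$-th roots $s_k$ of the $\sigma_k$. Where $\mathcal{A}$ is trivialised, $\cK'=\cK[s_1,\dots,s_q]/(s_k^m-\sigma_k)$, with each $s_k$ of weight $1$. Put
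\[
T_0=\Proj\cK',\qquad\widetilde T_0=\Proj(\cJ\otimes_\cK\cK').
\]
These are projective over $X^\flat$ and $X$ respectively. The $s_k$ have no common zero on $T_0$, so $\cL=\cO(1)$ is invertible. By $(*)$, the scheme $\widetilde T_0$ is locally obtained from $T_0$ by adjoining the $p$-th root $\theta s_k$. Since $\partial(\theta s_k)=s_k$, the derivation $\partial$ identifies $\Omega_{\widetilde T_0/T_0}$ with the pull-back of $\cL$. Thus $\widetilde T_0\to T_0$ is a $p$-cover.

\emph{Step 3: jets over $K$.} Let $\eta$ be the generic point of $X$. As $L/F(X)$ is separable, $\cJ_\eta\otimes_{F(X)}L$ is the algebra of jets of $L$ over $F$. Let $\cV$ be its quotient by the elements $g^{(i)}$ with $g\in K$ and $i>0$. This is the algebra of jets of $L$ over $K$. Such a jet is constant on $KL^p$, and can be prescribed freely on a $p$-basis of $L/K$. Hence $\cV$ is a polynomial ring over $L$ with $r$ variables of each of the weights $1,\dots,p-1$.

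The derivation $\partial$ acts on $\cV$, and its kernel $\cV^\partial$ contains $K$. The scheme $V=\Proj(\cV^\partial\otimes_\cK\cK')$ is projective over $F(X^\flat)$ and maps to $T_0$. By $(*)$,
\[
\widetilde V:=V\times_{T_0}\widetilde T_0=\Proj(\cV\otimes_\cK\cK').
\]
The last algebra is free of rank $m^q$ over $\cV$, with Hilbert series
\[
(1+z+\dots+z^{m-1})^q\prod_{i=1}^{p-1}(1-z^i)^{-r}.
\]
So $\widetilde V$ has pure dimension $\delta$, and $\xi^\delta[\widetilde V]$ has degree $m^q/((p-1)!)^r$ over $L$. Its degree over $F(X)$ is therefore prime to $p$. By flatness, there is an integral component $V'$ of $V$ such that the degree of $\xi^\delta[V'\times_{T_0}\widetilde T_0]$ over $F(X)$ is prime to $p$.

Let $T$ be a projective $F$-model of the function field of $V'$ on which the map to $T_0$ is a morphism, and put $\widetilde T=T\times_{T_0}\widetilde T_0$. The generic fibre of $T\to X^\flat$ is birational to $V'$ over $T_0$. By the projection formula, the coefficient of $[X]$ in $f_*(\xi^\delta[\widetilde T])$ is the degree just considered.
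\end{proof}
\end{proposition}

By the projection formula again, the conclusion persists after pull-back along a birational morphism of projective varieties $T'\to T$. The next lemma is the point at which the anisotropy of $Y$ will enter.

\begin{lemma}\label{vanish}
Let $\pi\colon\widetilde T\to T$ be a $p$-cover of an anisotropic projective variety. Put $u=\xi^{p-1}$, let $h=c_1(\cM)$ for a line bundle $\cM$ on $\widetilde T$, and let $x\in\Ch_n(T)$. Then
\[
\nu_l\big((h+h^p)^a(1+u)^{-1}\pi^*x\big)=0\qquad\text{whenever }\ pa+p^l-1\leq n.
\]
\begin{proof}
Only the component of dimension $p^l-1$ matters. It is zero unless $n-p^l+1=a+(p-1)i$ for an integer $i$. In that case $i\geq a$ by hypothesis, and the component is
\[
\sum_{k=0}^a\binom ak h^{a+(p-1)k}(-u)^{i-k}\pi^*x=(-u)^{i-a}(h^p-uh)^a\pi^*x.
\]
The powers of the ideal of the diagonal in $\widetilde T\times_T\widetilde T$ give a filtration of $\pi^*\pi_*\cM$ with quotients $\cM\otimes\pi^*\cL^k$ for $0\leq k<p$. Hence
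\[
c_p(\pi^*\pi_*\cM)=\prod_{k\in\Fp}(h+k\xi)=h^p-uh.
\]
Our component is therefore $\pi^*x'$ for some $x'\in\Ch(T)$. Since $T$ is anisotropic, we get $\nu_l(\pi^*x')=\nu_l(\pi_*\pi^*x')=\nu_l(px')=0$.
\end{proof}
\end{lemma}

\section{The Izhboldin dimension and the lower bound}

We can now prove Theorem \ref{main}. Put $b_l=(p^l-1)/(p-1)$. Until the end of Proposition \ref{key}, we fix $j\geq0$ and a multiple $A\geq0$ of $p^{j+1}$, and set
\[
\kappa=A+b_j,\qquad d=(p-1)\kappa=(p-1)A+p^j-1,\qquad e=A+p^j-1.
\]
Let $X\subset\PP^{d+1}$ be an anisotropic quasilinear $p$-hypersurface with $\ii(X)=1$, and let $h$ be its hyperplane class. Define
\[
\Phi\colon\Ch(X)\to\Fp,\qquad\Phi(z)=\nu_0\big((1+h^{p-1})^{d+1}S(z)\big).
\]

\begin{lemma}\label{project}
We have $\Phi([X])\neq0$. If $0<pi\leq\kappa$, then $\Phi$ vanishes on $\Ch_{d-(p-1)i}(X)$.
\begin{proof}
Lemma \ref{unstable} gives $(1+h^{p-1})^{d+2}S([X])=[X]$. As $X$ has degree $p$, it follows that $\Phi([X])=\nu_0((1+h^{p-1})^{-1}[X])=(-1)^\kappa$.

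Let $Z\subset X$ be a closed subvariety of codimension $(p-1)i>0$. Since $\ii(X)=1$, the hypersurface $X_{F(X)}$ is a cone over an anisotropic hypersurface $X_1\subset\PP^d_{F(X)}$. Its vertex is its unique rational point, which lies over the generic point of $X$. So $Z_{F(X)}$ misses the vertex, and projection defines a morphism $g\colon Z_{F(X)}\to X_1$ with $g^*\cO(1)=\cO(1)$. Degrees and the operation $S$ are compatible with field extensions and push-forwards. Hence
\[
\Phi([Z])=\nu_0\big((1+h^{p-1})^{d+1}S(g_*[Z_{F(X)}])\big).
\]
This is zero by Lemma \ref{unstable} for $X_1\subset\PP^d$ and $k=\kappa-i$, because $\kappa-i\geq(p-1)i$.
\end{proof}
\end{lemma}

Let $w(h)=\sum_iw_ih^{(p-1)i}\in\Fp[[h]]$ be the series determined by
\[
w(h+h^p)=(1+h^{p-1})^{d+1}.
\]
Only the terms with $i\leq\kappa$ act non-trivially on $\Ch(X)$. By Proposition \ref{nu},
\begin{equation}\label{Phi}
\Phi(z)=\nu_0S(w(h)z)=\sum_l(-1)^l\nu_l(w(h)z).
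\end{equation}

\begin{lemma}\label{digits}
\begin{enumerate}
\item If $0\leq i\leq\kappa$ and $w_i\neq0$, then $p^j$ divides $i$ and $pi\leq(p-1)A$.
\item If $\kappa<pi\leq e$, then $\Phi$ vanishes on $\Ch_{d-(p-1)i}(X)$.
\end{enumerate}
\begin{proof}
(1) Since $p^j$ divides $d+1$, the series $w$ is a $p^j$-th power. So $p^j$ divides $i$. The substitution $y=h+h^p$ has $dy=dh$, and gives
\[
w_i=\operatorname{Res}\frac{w(y)\,dy}{y^{(p-1)i+1}}=\operatorname{Res}\frac{(1+h^{p-1})^{d-(p-1)i}\,dh}{h^{(p-1)i+1}}=\binom{d-(p-1)i}{i}.
\]
Thus $pi<d+1$. Both sides are multiples of $p^j$, so $pi\leq d+1-p^j=(p-1)A$.

(2) The hypothesis forces $j\geq2$ and $i=A/p+i_0$ with $0<i_0<p^{j-1}$. The $l$-th term of \eqref{Phi} involves only the coefficient of $w$ with index $\kappa-i-b_l$, and this index is congruent to $b_j-b_l-i_0$ modulo $p^j$. If $l\geq j$, it is congruent to $-i_0$. If $l<j$, then $p^{j-1}\leq b_j-b_l<p^j$. In neither case is the index divisible by $p^j$, so the term vanishes by (1).
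\end{proof}
\end{lemma}

\begin{proposition}\label{key}
Let $L/F(X)$ be a finite extension of degree prime to $p$. Let $\Spec L\to Y$ be a morphism to a complete anisotropic $F$-variety, and let $K\subset L$ be the residue field of its image. Then the $L$-span of $dK$ in $\Omega_{L/F}$ has dimension at least $A+p^j$.
\begin{proof}
Suppose that it has dimension at most $e$. The equation of $X$ has zero differential, so $\dim_L\Omega_{L/F}=d+1$. Hence $\dim_L\Omega_{L/K}\geq d-e+1\geq1$. Let $\pi\colon\widetilde T\to T$ and $f\colon\widetilde T\to X$ be given by Proposition \ref{jets}. The inclusion $K\subset F(T)$ defines a rational map $T\dashrightarrow Y$. By Chow's lemma applied to the closure of its graph, we may assume that it is a morphism. Then $T$ is anisotropic.

Put $n=pd-(p-1)e=d+(p-1)(d-e)$, so that $d\leq n\leq\dim(T)$. Set
\[
x=\xi^{\dim(T)-n}[T],\qquad\Xi=f_*\big((1+\xi^{p-1})^{-1}\pi^*x\big),\qquad z=S^{-1}(\Xi).
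\]
We can write $z=\sum_{i\geq0}z_i$ with $z_i\in\Ch_{d-(p-1)i}(X)$. The component $z_0$ is also the top component of $\Xi$, namely $\pm f_*(\xi^{\dim(T)-d}[\widetilde T])$. It is therefore a nonzero multiple of $[X]$. By Lemma \ref{vanish},
\begin{equation}\label{Xi}
\nu_l\big((h+h^p)^a\,\Xi\big)=0\qquad\text{whenever }\ pa+p^l-1\leq n.
\end{equation}
We compute $\Phi(z)$ in two ways.

First, by the definition of $w$,
\[
\Phi(z)=\sum_{i\leq\kappa}w_i\,\nu_0\big((h+h^p)^{(p-1)i}\,\Xi\big).
\]
We have $n/(p-1)=p\kappa-e=(p-1)A+b_j$. By Lemma \ref{digits}(1), each index with $w_i\neq0$ thus satisfies $p(p-1)i\leq n$. So $\Phi(z)=0$ by \eqref{Xi}.

Second, we claim that $\Phi(z_i)=0$ for all $i>0$. For $pi\leq e$, this follows from Lemmas \ref{project} and \ref{digits}(2). Let $pi\geq e+1$. By \eqref{Phi}, it suffices to show that $\nu_l(h^az_i)=0$ whenever $a+p^l-1=d-(p-1)i$. For such $a$ and $l$, Proposition \ref{nu} gives
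\[
\nu_l(h^az_i)=\nu_l(h^az)=(\nu_l+\nu_{l+1})\big((h+h^p)^a\,\Xi\big).
\]
Both terms vanish by \eqref{Xi}, because
\[
pa+p^{l+1}-1=pd-(p-1)(pi-1)\leq n.
\]
This proves the claim. Hence $\Phi(z)=\Phi(z_0)$, which is nonzero by Lemma \ref{project}. This is a contradiction.
\end{proof}
\end{proposition}

We now let $X$ be arbitrary. The bound we obtain concerns the rank of the differential, and so says slightly more than Theorem \ref{main}(1).

\begin{theorem}\label{rank}
Let $p$ be odd, let $X$ be an anisotropic quasilinear $p$-hypersurface over $F$, and let $L/F(X)$ be a finite extension of degree prime to $p$. Let $K\subset L$ be the residue field of the image of a morphism from $\Spec L$ to a complete anisotropic variety $Y$. Then the map $\Omega_{K/F}\otimes_KL\to\Omega_{L/F}$ has rank at least $\mu(\Izh(X))$.
\begin{proof}
Let $\kappa\geq0$ be the largest integer with digits $0$ and $1$ such that $(p-1)\kappa\leq\Izh(X)$. If $j$ is the position of its lowest zero digit, then $\kappa=A+b_j$ with $A$ divisible by $p^{j+1}$. The next integer with digits $0$ and $1$ is $A+p^j$, so $\mu(\Izh(X))=A+p^j$.

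Take $X'$ over $F'$ of dimension $(p-1)\kappa$ as in Lemma \ref{section}. The variety $Y_{F'}$ is anisotropic, and the image of $\Spec L\to Y_{F'}$ has residue field $KF'$. By Proposition \ref{key}, the span of $dK$ in $\Omega_{L/F'}$ has dimension at least $A+p^j$. This span is a quotient of the span of $dK$ in $\Omega_{L/F}$.
\end{proof}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be the residue field of the given closed point. It is separable over $F(X)$ and contains $K=F(Z)$. Part (2) is Proposition \ref{insep}. In case (1), we have $\dim_K\Omega_{K/F}=\dim(Z)$, so for odd $p$ the result follows from Theorem \ref{rank}. For $p=2$ we have $\mu(d)=d+1$. By (Q1) there is no rational map $Z\dashrightarrow X$, and the result follows from Theorem \ref{KMT} applied to $Z$.
\end{proof}

\section{Optimality of the bound}

This section contains the proof of Theorem \ref{sharp}, for any prime $p$. We first find a cycle on a unipotent group which is numerically trivial modulo $p$ over $F$, but not over $F(X)$. We then replace it by an anisotropic variety, using A.~Vishik's technique of generic complete intersections in a blow-up (\cite{Vishik1}, \cite{Vishik2}). The group $U$ and the map $s$ below are modelled on logarithmic differential forms and the differential symbol \cite{Kato}; see \cite{Rosengarten} for the role of such multi-additive maps in the theory of unipotent groups.

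We use two elementary remarks. If $V$ is open in a complete scheme and its complement is anisotropic, then $\deg\colon\Ch_0(V)\to\Fp$ is well defined. If the complete scheme is a product of projective spaces, then restriction to $V$ is an isomorphism on $\Ch$, because cycles in the complement are numerically trivial modulo $p$.

Let $N=\sum_{j\in I}p^j$, where $I$ is a non-empty subset of $\{0,\dots,n\}$, and put $D=(p-1)N$. Let $F=\Fp(a_0,\dots,a_n,b)$ be a rational function field. Put $\gamma_j=\sqrt[p]{a_j}$ and $E_j=F(\gamma_0,\dots,\gamma_{j-1})$, so that $[E_j:F]=p^j$. The map $f\mapsto f^p$ is an anisotropic quasilinear form on $E_{n+1}$. Consider the subspaces
\[
W_0=\bigoplus_{j\in I}\bigoplus_{i=1}^{p-1}E_j\gamma_j^i,\qquad W=F\oplus W_0,
\]
and let $\lambda\colon W\to F$ be the projection. Note that $\dim(W_0)=D$. Define
\begin{align*}
X&=\{f^p=bz^p\}\subset\PP(W_0\oplus F),\\
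G&=\{(f,r)\mid f^p-\lambda(f)=br^p\}\subset W\times\mathbb{A}^1,\qquad U=G\cap\{r=0\}.
\end{align*}

The hypersurface $X$ is anisotropic of dimension $D-1$. Solving for $b$ shows that $F(X)$ is purely transcendental over $\Fp(a_0,\dots,a_n)$. So $f\mapsto f^p$ remains anisotropic over $F(X)$, and in particular $\ii(X)=1$.

The schemes $G$ and $U$ are smooth connected groups under addition, of dimensions $D+1$ and $D$. The boundary of the projective closure $\overline G$ of $G$ is the anisotropic hypersurface $\{f^p=br^p\}\subset\PP(W\oplus F)$. The generic point of $X$ gives an element $g\in W_0\otimes F(X)$ with $g^p=b$, and hence a retraction
\begin{equation}\label{retract}
G_{F(X)}\to U_{F(X)},\qquad(f,r)\mapsto f-rg.
\end{equation}

Let $M=\prod_{j\in I}\PP(E_{j+1})$, and let $M^\circ$ be the open subset of points $(f_j)$ with all $f_j^p\neq0$. It is a group under multiplication, and its complement is anisotropic over both $F$ and $F(X)$. Thus $\Ch(M^\circ)=\Fp[x_j\mid j\in I]/(x_j^{p^{j+1}})$, where the $x_j$ are the hyperplane classes.

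Let $\delta_j$ be the $E_j$-derivation $\gamma_j\,\partial/\partial\gamma_j$ of $E_{j+1}$. For a unit $f_j\in E_{j+1}\otimes R$, where $R$ is an $F$-algebra, put $c_j=\delta_j(f_j)/f_j$. The operator $\delta_j$ equals its own $p$-th power, and hence so does its conjugate $\delta_j+c_j$. By Jacobson's formula, $c_j^p=c_j-\delta_j^{p-1}(c_j)$. In other words,
\begin{equation}\label{jacobson}
c_j\in c_j^p+\bigoplus_{i=1}^{p-1}E_j\gamma_j^i\otimes R,\qquad c_j^p\in R.
\end{equation}
Multiplying in increasing order of $j$, we see that $c=\prod_{j\in I}c_j$ lies in $c^p+W_0\otimes R$. We therefore have a morphism
\[
s\colon M^\circ\to U\subset G,\qquad(f_j)\mapsto\prod_{j\in I}c_j.
\]
It is a homomorphism in each variable separately, and it vanishes when some $f_j$ lies in $E_j\otimes R$. Put $\omega=\prod_{j\in I}x_j^{p^j}\in\Ch^N(M^\circ)$.

\begin{lemma}\label{additive}
Let $G'$ be $U$ or $G$. If $s^*\colon\Ch^k(G')\to\Ch^k(M^\circ)$ is nonzero for some $k>0$, then $\omega\in s^*\Ch^N(G')$.
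\begin{proof}
Take $k>0$ minimal, and $y\in\Ch^k(G')$ with $s^*y\neq0$. By the projective bundle theorem and localisation, the pull-back of $y$ along
\[
G'\times M^\circ\to G',\qquad(v,m')\mapsto v+s(m'),
\]
is a sum of external products $y_a\times x^a$. So its pull-back along $(m,m')\mapsto s(m)+s(m')$ is $\sum s^*y_a\times x^a$. By minimality, only terms with $y_a$ of codimension $0$ or $k$ survive. Restricting to $m=1$ and to $m'=1$, we find that the sum is $s^*y\times1+1\times s^*y$.

Multiplication in $E_{j+1}$ is bilinear, so it pulls $x_j$ back to $x_j+x_j'$. As $s$ is a homomorphism in $f_j$, the polynomial $s^*y$ is additive in $x_j$. Hence the exponent of $x_j$ in each of its monomials is one of $1,p,\dots,p^j$. But $s^*y$ restricts to zero when the factor $\PP(E_{j+1})$ is replaced by $\PP(E_j)=\PP^{p^j-1}$, so this exponent is at least $p^j$. Thus $s^*y$ is a nonzero scalar multiple of $\omega$.
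\end{proof}
\end{lemma}

\begin{proposition}\label{classes}
\begin{enumerate}
\item There exists $\rho\in\Ch^N(U)$ with $s^*\rho=\omega$.
\item $s^*\Ch^k(G)=0$ for all $k>0$.
\end{enumerate}
\begin{proof}
(1) We compute the fibre of $s$ over $1\in U(F)$. Suppose that $\Spec R$ is connected and $\prod c_j\in\Fp^*$. For the largest index $j$, we get $c_j\in E_j\otimes R$. Then $c_j=c_j^p$ by \eqref{jacobson}, so $c_j\in\Fp^*$. By descending induction, this holds for all $j$. For $0<i<p$, the condition $c_j=i$ means that $f_j\in E_j\gamma_j^i\otimes R$. So the scheme $s^{-1}(1)$ is the disjoint union of the intersections of $M^\circ$ with $(p-1)^{|I|-1}$ products of linear subspaces $\prod_j\PP(E_j\gamma_j^{i_j})$. Each has codimension $D$ and class $\omega^{p-1}$. Since $(p-1)p^j<p^{j+1}$, we get
\[
s^*[1]=(p-1)^{|I|-1}\omega^{p-1}\neq0.
\]
Now apply Lemma \ref{additive}.

(2) Let $\Pi\subset M$ be a product of linear subspaces of dimensions $(p-1)p^j$, and put $\Pi^\circ=\Pi\cap M^\circ$. Then $\dim(\Pi)=\dim(U)$, and $\omega^{p-1}$ has degree $1$ on $\Pi^\circ$. The closure $\Pi'\subset\Pi\times U$ of the graph of $s|_{\Pi^\circ}$ is proper over $U$, say of degree $e\geq0$, and $\Pi'\setminus\Pi^\circ$ is anisotropic. Refined Gysin maps commute with proper push-forward (\cite{Fulton}, Theorem 6.2). It follows that $\deg(s^*z|_{\Pi^\circ})=e\deg(z)$ in $\Fp$ for every $z\in\Ch_0(U)$.

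Suppose that (2) fails. By Lemma \ref{additive}, we have $\omega^{p-1}=s^*y$ for some $y\in\Ch^D(G)=\Ch_1(G)$. By the last paragraph, $\deg(y|_U)\neq0$. So some integral curve $C\subset G$ has intersection number prime to $p$ with the principal divisor $U=\{r=0\}$. The function $r$ is then non-constant on $C$. Since $\overline G\setminus G$ is anisotropic, counting the zeros of $r$ on the complete regular model of $C$ shows that $[F(C):F(r)]$ is prime to $p$.

Consider the valuation at $b=\infty$ of the field $F(r)=\Fp(a_0,\dots,a_n,r)(b)$. It has an extension $v\colon F(C)^*\twoheadrightarrow\mathbb{Z}$ whose ramification index and residue degree are prime to $p$. In particular, $v(br^p)$ is negative and prime to $p$. Let $(f,r)$ be the generic point of $C$, and let $m$ be the least valuation of a coordinate of $f$ in the basis of monomials in the $\gamma_j$. The $a_j$ are $p$-independent in the residue field of $v$, so $v(f^p)=pm$. Also $v(\lambda(f))\geq m$. Hence $v(f^p-\lambda(f))$ is non-negative if $m\geq0$, and equals $pm$ if $m<0$. Both cases contradict the equation of $G$.
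\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use the construction above with $N=\mu(d)$. Let $\Gamma\subset M$ be a product of linear subspaces of dimensions $p^j$, and put $\Gamma^\circ=\Gamma\cap M^\circ$. Then $\dim(\Gamma)=N$, and $\omega$ has degree $1$ on $\Gamma^\circ$. Consider
\[
V=G\times\Gamma^\circ\times\PP^1\ \subset\ \overline V=\overline G\times\Gamma\times\PP^1.
\]
The variety $V$ is smooth, and its complement is anisotropic. Choose distinct points $t_0,\dots,t_{p-1}\in\PP^1(F)$. Let $\Delta\subset V$ be the disjoint union of $\operatorname{graph}(s|_{\Gamma^\circ})\times t_0$ and the varieties $0\times\Gamma^\circ\times t_i$ for $0<i<p$. It is smooth and closed. Since $G$ is a group, its normal bundle is trivial, of rank $c=D+2$.

Every class in $\Ch^N(V)$ has degree $0$ on $\Delta$. Indeed, it suffices to check this on external products. If the factor from $G$ has positive codimension, the restriction to $\Delta$ vanishes by Proposition \ref{classes}(2). Otherwise the $p$ components of $\Delta$ contribute equally. On the other hand, pulling $\rho$ back along \eqref{retract} gives a class $\rho'\in\Ch^N(V_{F(X)})$ of degree $1$ on $\Delta_{F(X)}$.

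Let $B$ be the blow-up of $\overline V$ along the closure of $\Delta$, with exceptional divisor $E$. Let $B^\circ$ and $E^\circ=\Delta\times\PP^{c-1}$ be the parts lying over $V$. A rational point of $\PP^{c-1}$ defines a section $\sigma\colon\Delta\to B^\circ$. Choose a very ample line bundle on $B$ of the form $\cM=\mathcal{A}^p(-E)$.

Let $K$ be $F$ or $F(X)$, and let $R$ be a $c$-dimensional cycle on $B_K$. Modulo $p$, the class $c_1(\cM)^cR$ equals $(-E)^cR$, which is supported on $E_K$. Now $(E\setminus E^\circ)_K$ maps to the anisotropic scheme $(\Gamma\setminus\Gamma^\circ)_K$. We can therefore compute the degree on $E^\circ_K$, where $\cO(-E)$ restricts to $\cO(1)$. This gives
\begin{equation}\label{degree}
\deg\big(c_1(\cM)^cR\big)=-\deg(\sigma^*R)\quad\text{in }\Fp.
\end{equation}
For $K=F$, this is always zero. Indeed, $\Ch(B^\circ)$ is generated by pull-backs from $V$, which were treated above, and by push-forwards from $E^\circ$. The latter restrict to multiples of $c_1(\cO(1))$ on $E^\circ$, and so are killed by $\sigma^*$. For $K=F(X)$, we get a nonzero value by taking for $R$ an extension to $B_K$ of the pull-back of $\rho'$.

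Let $F'$ be the function field of the affine space $H^0(B,\cM)^c$, and let $Y\subset B_{F'}$ be the zero scheme of the $c$ generic sections. It is the generic fibre of the incidence variety, which is a vector bundle over $B$. So $Y$ is a projective variety of dimension $N$. By Bertini's theorem, $Y^\circ=Y\cap B^\circ_{F'}$ is smooth.

The complement $Y\setminus Y^\circ$ is anisotropic, as it maps to $(\overline V\setminus V)_{F'}$. By homotopy invariance and localisation on the incidence variety, $\Ch_0(Y^\circ)$ is generated by the generic linear sections of $c$-dimensional subvarieties of $B$ defined over $F$. These have degree divisible by $p$, by the case $K=F$ of \eqref{degree}. Hence $Y$ is anisotropic. For a cycle $R$ on $B_{F(X)}$, the class $c_1(\cM)^cR$ is represented over $F'(X)$ by a zero-cycle on $Y$. The case $K=F(X)$ therefore shows that $Y_{F'(X)}$ has a closed point of degree prime to $p$.

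Finally, $X_{F'}$ is anisotropic of Izhboldin dimension $(p-1)N-1\geq d$. Lemma \ref{section} replaces it by a hypersurface of dimension $d$ with $\ii=1$ and the same function field, over a purely transcendental extension $F''$ of $F'$. This hypersurface and $Y_{F''}$ have the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
If $p=2$ or $d=p^n-1$, then $\mu(d)=d+1$. So if $\dim(Y)\leq d$ in Theorem \ref{main}, then case (2) occurs with $Z=Y$. This is strong $p$-incompressibility.

Otherwise $p$ is odd and $p^n\leq d<p^{n+1}-1$ for some $n\geq0$. If $d<(p-1)p^n$, then $\mu(d)=p^n\leq d$. If not, then $\mu(d)\leq1+p+\dots+p^n<2p^n\leq d$. In both cases the variety $Y$ of Theorem \ref{sharp} has dimension at most $d$. Since it is generically smooth, $X_{F(Y)}$ is anisotropic by (Q1). So $X$ is not strongly $p$-incompressible.
\end{proof}

\begin{remark}
The same computation shows that, for odd $p$, the inequality $\dim(Y)\geq d$ holds for all $X$ and $Y$ as in Theorem \ref{main} exactly when $d$ or $d+1$ is a power of $p$. Theorem \ref{sharp} and the example $Y=X$ show that the bound $\min(d,\mu(d))$ is attained for every $p$ and $d$. We do not claim that it is attained for each individual hypersurface $X$.
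\end{remark}

\end{document}
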